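\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}

\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[subsection]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}

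\numberwithin{equation}{section}

\begin{document}

\title{Bridgeland and Gieseker semi-stability via one tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minamide, Yanagida and Yoshioka identified certain moduli stacks of
Bridgeland semi-stable objects on abelian and $K3$ surfaces with moduli
stacks of Gieseker semi-stable twisted sheaves.
We give a short proof of their theorem.
Both notions are King's semi-stability for the same weight, taken in two
hearts which differ by a tilt, and a formal lemma shows that the tilt
has no effect.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $X$ is an abelian or $K3$ surface defined over an arbitrary
field $\fk$, $H$ is an ample divisor on it, and $\bD(X)$ is its bounded
derived category.
We consider the stability conditions
$\sigma_{(\beta,\omega)}=(\fA_{(\beta,\omega)},Z_{(\beta,\omega)})$
of \cite{Br:K3} and \cite{MYY1}, where $\beta \in \NS(X)_\QQ$,
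$\omega \in \RR_{>0}H$ and $(\omega^2) \in \QQ$.
On a Mukai vector $x$, the stability function is
\[
Z_{(\beta,\omega)}(x)=\langle e^{\beta+\sqrt{-1}\omega},x \rangle .
\]
Its imaginary part is $(H,\omega)d_\beta(x)$, where
$d_\beta(x):=(c_1(x)-(\rk x)\beta,H)/(H^2)$.
The semi-stable objects of $\fA_{(\beta,\omega)}$ with Mukai vector $v$
form a stack $\cM_{(\beta,\omega)}(v)$.

Suppose that the stable objects with a primitive isotropic Mukai vector
$w_1$ are parametrized by a smooth projective surface $X_1$.
A twisted universal family $\bE$ then gives a Fourier-Mukai equivalence
\[
\Phi:=\Phi_{X \to X_1}^{\bE^\vee[1]}:\bD(X) \to \bD^\alpha(X_1)
\]
onto a derived category of $\alpha$-twisted sheaves, $(\cdot)^\vee$
being the derived dual.
For an ample divisor $H_1$ on $X_1$ and $\gamma \in \NS(X_1)_\QQ$,
we write $\cM_{H_1}^\gamma(u)^{ss}$ for the stack of $\gamma$-twisted
semi-stable (twisted) sheaves with Mukai vector $u$, and
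$\overline{M}_{H_1}^\gamma(u)$ for its moduli scheme.
Gieseker semi-stability is the case $\gamma=0$.
We prove the following.

\begin{thm}[Theorem \ref{thm:isom}]\label{thm:main}
Let $v$ be a Mukai vector with $d_\beta(v)>0$. Suppose that
\begin{itemize}
\item[(1)]
the moduli space $X_1$ of $\sigma_{(\beta,\omega)}$-stable objects of
$\fA_{(\beta,\omega)}$ with Mukai vector $w_1$ is a smooth projective
surface, and
\item[(2)]
$\langle d_\beta(v)w_1-d_\beta(w_1)v,e^{\beta+\sqrt{-1}\omega}\rangle=0$.
\end{itemize}
Then $X_1$ has an ample divisor $H_1$ such that, for every general
$(\beta',\omega')$ close to $(\beta,\omega)$ with
$(\beta',H)=(\beta,H)$, we have
\[
\cM_{(\beta',\omega')}(v) \cong \cM_{H_1}^\gamma(u)^{ss},
\qquad u=\Phi(v) \text{ or } \Phi(v)^\vee,
\]
for some $\gamma$. The isomorphism preserves $S$-equivalence, so
$\overline{M}_{H_1}^\gamma(u)$ is a coarse moduli scheme for
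$\cM_{(\beta',\omega')}(v)$.
One can take $\gamma=0$ if, in addition,
\begin{itemize}
\item[(3)]
no wall for $v$ passes through $(\beta,\omega)$, or $W_{w_1}$ is the
only wall for $v$ which does.
\end{itemize}
\end{thm}

In the degenerate case $v \in \QQ w_1$, the sheaves are $0$-dimensional
and a shift is needed, so that $u$ is to be read as $-\Phi(v)$.

Under (1), (2), (3), and with $\NS(X)=\ZZ H$ for a $K3$ surface,
this is the main theorem of Minamide, Yanagida and Yoshioka \cite{MYY2}.
The idea of using $\Phi$ and its dual is theirs.
They compute $\Phi$ in coordinates, deduce ampleness from the
preservation of orientation, and match
$\sigma_{(\beta,\omega)}$-semi-stability with $\mu$-semi-stability.
They then pass to Gieseker semi-stability by a case analysis on each
side of the wall.
A second route to the comparison with $\mu$-semi-stability is given in
their appendix, and was used by Bayer and Macr\`i \cite[\S\,7]{BM} for
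$K3$ surfaces of any Picard number; see also \cite{Y:remarks} and, for
the stacks on a wall, \cite{NTT1}.
It rests on the classification of stability conditions for which points
are stable \cite[\S\,10]{Br:K3}, and on a description of their objects
of phase $1$.
Projectivity alone is now known much more generally \cite{NTT2}, but
this does not identify the moduli stacks with stacks of sheaves.

Our proof has no $\mu$-semi-stability step and needs no classification.
By Serre duality, a heart of the transformed stability condition is a
tilt of $\Coh^\alpha(X_1)$. We never determine the torsion pair.
It is enough that the weight which defines Gieseker semi-stability is
positive on the torsion class, because then the two hearts have the same
semi-stable objects in the sense of King (Lemma \ref{lem:tilt}).
This gives both implications at once, on either side of the wall.

The tools have precedents.
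Lemmas \ref{lem:tilt}\,(1) and \ref{lem:amplitude}, and the proof that
$H_1$ is positive on curves, follow Bridgeland \cite[\S\,10]{Br:K3}.
The principle that tilting preserves semi-stability for a well-placed
weight is known in representation theory \cite{SY}, \cite{Ch}, and
Lo \cite{Lo} developed it for general weight functions.
Proposition \ref{prop:King} is a form of the local finiteness of walls
\cite[\S\,9]{Br:K3}.
For the role of the twist $\gamma$ in wall-crossing, compare \cite{BeM}.
What we add is the observation that the theorem reduces to the tilting
principle. All of these tools are proved below.

\section{Preliminaries.}

The classes $v,w_1,\beta,\beta'$ and the family $\bE$ are defined over
$\fk$, while stability and walls refer to geometric fibers.
We therefore take $\fk$ algebraically closed until the last step of the
proof of Theorem \ref{thm:isom}.

\subsection{Notations for Mukai vectors and twisted sheaves.}

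The Mukai lattice
$H^*(X,\ZZ)_{\alg}=\ZZ \oplus \NS(X) \oplus \ZZ\varrho_X$ carries the form
$\langle (r,c,a),(r',c',a') \rangle=(c,c')-ra'-r'a$.
By the Hodge index theorem, its signature is $(2,\rk \NS(X))$.
The real and imaginary parts of $e^{\beta+\sqrt{-1}\omega}$ are
orthogonal and both have square $(\omega^2)$, so they span a positive
plane.

As in \cite{MYY2}, it is part of the setting that $\Phi$ is an
equivalence (cf.\ \cite{Br:FM}, \cite{Ca}). It satisfies
\begin{equation}\label{eq:points}
\Phi(\bE_{|X \times \{y\}})=\fk_y[-1], \qquad y \in X_1 .
\end{equation}
Since $\Phi$ commutes with Serre functors, $K_{X_1}$ is numerically
trivial.
Fix a locally free $\alpha$-twisted sheaf $G \ne 0$, with
$G=\mathcal{O}_{X_1}$ in the untwisted case.
For $E \in \bD^\alpha(X_1)$, put
\[
v(E):=\frac{\ch(G^\vee \otimes E)}{\sqrt{\ch(G^\vee \otimes G)}}
\sqrt{\td_{X_1}},
\]
and let $c_1(E)$ be its component in $\NS(X_1)_\QQ$.
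For $\alpha^{-1}$-twisted objects we use $G^\vee$, so that duality acts
by $(r,c,a)^\vee=(r,-c,a)$.
The Riemann-Roch theorem reads $\chi(E,E')=-\langle v(E),v(E') \rangle$.
Hence $\Phi$ induces an isometry of the rational Mukai lattices, and
$\Phi(w_1)=-\varrho_{X_1}$.

A sheaf $E$ of positive rank is \emph{$\gamma$-twisted semi-stable} with
respect to an ample $\QQ$-divisor $L$ if every subsheaf $E'$ satisfies
\begin{equation}\label{eq:Gieseker}
\chi(G,E'(nL-\gamma))-\frac{\rk E'}{\rk E}\chi(G,E(nL-\gamma)) \leq 0,
\qquad n \gg 0 .
\end{equation}
This forces $E$ to be torsion free.
All $0$-dimensional sheaves are semi-stable.
For the moduli schemes of semi-stable sheaves, which also belong to the
setting of the theorem, see \cite{MW}, \cite{Y:twisted} and \cite{La}.

\subsection{Weights and walls.}\label{subsect:walls}

We use King's notion of semi-stability \cite{King}, with values in an
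ordered group.

\begin{defn}
A \emph{weight} on an abelian category is a homomorphism $\Theta$ from
its Grothendieck group to a totally ordered abelian group.
An object $E$ is \emph{$\Theta$-semi-stable} if $\Theta(E)=0$ and
$\Theta(E') \leq 0$ for all subobjects $E'$.
A \emph{Jordan-H\"older filtration} of such an $E$ is a maximal chain of
subobjects of weight $0$.
We say that two notions of semi-stability \emph{agree} if they have the
same semi-stable objects and the same Jordan-H\"older filtrations.
\end{defn}

From now on we fix $p:=(\beta,\omega)$, $v$ and $w_1$ satisfying
$d_\beta(v)>0$ and conditions (1), (2) of Theorem \ref{thm:main}.
We write $d:=d_\beta$ and
\[
\fH:=\{(\beta+\eta,\omega') \mid \eta \in \NS(X)_\RR,\ (\eta,H)=0,\
\omega' \in \RR_{>0}H \}.
\]
A point of $\fH$ is \emph{rational} if $\eta$ and $({\omega'}^2)$ are.
We need one fact about the construction of the stability conditions
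\cite[\S\S\,1.3, 1.4]{MYY1}: for all rational $q \in \fH$ near $p$,
$\sigma_q$ is a stability condition with the same heart $\fA:=\fA_p$.
(On a $K3$ surface, the construction excludes the points at which the
stability function vanishes on a $(-2)$-vector.)

Let $P(t)$ be the category of $\sigma_p$-semi-stable objects of phase $t$,
and let $\phi \in (0,1)$ be the phase of $Z_p(v)$.
For rational $q$, the image of $Z_q$ is discrete, so every
$\sigma_q$-semi-stable object is a finite extension of stable objects of
the same phase.
For $q \in \fH$, we put
\begin{equation}\label{eq:theta}
\theta_q(x):=Z_q\bigl(d(x)v-d(v)x\bigr)
=\frac{\operatorname{Im}\bigl(Z_q(x)\overline{Z_q(v)}\bigr)}{(H,\omega')},
\qquad
W_x:=\{q \in \fH \mid \theta_q(x)=0\}.
\end{equation}
If $q$ is rational, then $\theta_q$ is $\QQ$-valued, and for objects with
Mukai vector $v$, $\sigma_q$-semi-stability is
$\theta_q$-semi-stability in $\fA$.
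The subobjects in $P(\phi)$ of an object of $P(\phi)$ are its subobjects
$A$ in $\fA$ with $\theta_p(A)=0$.
Condition (2) says that $\theta_p(w_1)=0$, so each
$\bE_{|X \times \{y\}}$ is stable of phase $\phi$.
By \eqref{eq:theta}, $\theta_p$ is the pairing with a non-zero vector of
the positive plane above. Thus there is a rational class $\xi$ with
\begin{equation}\label{eq:xi}
\theta_p=\langle \xi,\cdot \rangle, \qquad \langle \xi^2 \rangle>0 .
\end{equation}

The \emph{walls for $v$} are the sets $W_x$ with
\[
0<d(x)<d(v), \qquad
-\frac{2\varepsilon\, d(x)^2}{d_{\min}^2} \leq \langle x^2 \rangle <
\frac{d(x)}{d(v)}\langle v^2 \rangle
+\frac{2\varepsilon\, d(x)d(v)}{d_{\min}^2}.
\]
Here $d_{\min}$ is the least positive value of $d$, and $\varepsilon$ is
$0$ for an abelian surface and $1$ for a $K3$ surface.
The only thing we use about these inequalities is the property for which
they were chosen \cite[\S\,3.1]{MYY1}: they hold whenever
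$x \notin \QQ v$ is the Mukai vector of a subobject, in $P(\phi)$, of an
object with Mukai vector $v$.

\begin{lem}\label{lem:walls}
Assume that $v \notin \QQ w_1$. Then $W_{w_1}$ is a hypersurface of $\fH$.
If condition (3) holds, then $v(A) \in \QQ v+\QQ w_1$ for all
$A \subset F$ in $P(\phi)$ with $v(F)=v$.
\end{lem}

\begin{proof}
For $x \notin \QQ v$, write $d(x)v-d(v)x=e^\beta(r,D,a) \ne 0$.
Then $(D,H)=0$ and
\[
\theta_q(x)=rs+(D,\eta)-a, \qquad s:=\frac{({\omega'}^2)-(\eta^2)}{2}.
\]
In the coordinates $(\eta,s)$, $\fH$ is an open subset of a vector space.
So a non-empty $W_x$ is a hyperplane section of $\fH$, and it determines
$d(x)v-d(v)x$ up to a scalar.
Under (3), either $v(A) \in \QQ v$ or $W_{v(A)}=W_{w_1}$.
Both claims follow.
\end{proof}

\subsection{A lemma on tilting.}

\begin{lem}\label{lem:tilt}
Let $\fB$ and $\fC$ be hearts of bounded $t$-structures on a triangulated
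category $\mathcal{D}$. Assume that the objects of $\fB$ have
$\fC$-cohomology only in degrees $0$ and $1$.
Put $\fT:=\fC \cap \fB[1]$ and $\fF:=\fC \cap \fB$.
\begin{enumerate}
\item[(1)]
$(\fT,\fF)$ is a torsion pair of $\fC$, and $(\fF,\fT[-1])$ is a torsion
pair of $\fB$.
\item[(2)]
Let $\Theta$ be a weight on $K(\mathcal{D})=K(\fB)=K(\fC)$ with
$\Theta(T)>0$ for all $0 \ne T \in \fT$.
Then $\Theta$-semi-stability in $\fB$ agrees with
$\Theta$-semi-stability in $\fC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)
Taking orthogonals, we see that the objects of $\fC$ have
$\fB$-cohomology only in degrees $-1$ and $0$.
So $E \in \fC$ and $F \in \fB$ fit in triangles
\[
H_\fB^{-1}(E)[1] \to E \to H_\fB^0(E), \qquad
H_\fC^0(F) \to F \to H_\fC^1(F)[-1].
\]
With respect to the heart containing the middle term, the left term lies
in degrees $\leq 0$ and the right term in degrees $\geq 0$.
By the long exact sequence, both lie in that heart.
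These are the required decompositions, and the required vanishings follow
from $\Hom(\fB[1],\fB)=\Hom(\fC,\fC[-1])=0$.

(2)
A semi-stable object of $\fC$ has no non-zero subobject in $\fT$, and a
semi-stable object of $\fB$ has no non-zero quotient in $\fT[-1]$.
So in either case the object lies in $\fF$.

Let $E \in \fF$. Call $E' \to E$ \emph{strict} if $E'$ and the cone both
lie in $\fF$; it is then a subobject in both hearts.
Given a subobject $E'$ of $E$ in $\fC$, enlarge it to the preimage of the
torsion part $T \in \fT$ of $E/E'$.
Given a subobject $E'$ of $E$ in $\fB$, shrink it to the kernel of its
maximal quotient $T[-1] \in \fT[-1]$.
The result is strict, since $\fF$ is closed under subobjects in $\fC$ and
under quotients in $\fB$.
In both cases the weight has increased by $\Theta(T)$, which is positive
unless $E'$ was already strict.
Hence in either heart semi-stability can be tested on strict subobjects,
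and the subobjects of weight $0$ of a semi-stable object are strict.
\end{proof}

\section{Relation with King's semi-stability.}

\subsection{Semi-stable objects near $(\beta,\omega)$.}

The next proposition replaces a small change of the stability condition
by a weight on the fixed category $P(\phi)$.

\begin{prop}\label{prop:King}
There is a neighborhood $U$ of $p$ in $\fH$ such that, for rational
$q \in U$ and objects with Mukai vector $v$,
$\sigma_q$-semi-stability in $\fA$ agrees with $\theta_q$-semi-stability
in $P(\phi)$.
\end{prop}

\begin{proof}
The formula $\|x\|^2:=2|Z_p(x)|^2/(\omega^2)-\langle x^2 \rangle$ defines
a Euclidean norm on the real Mukai lattice.
Let $R$ be the set of Mukai vectors with $\langle x^2 \rangle \geq -2$ and
$d(x)>0$. On $R$ we have $|Z_p| \geq (H,\omega)d_{\min}$, so
$\|x\|/|Z_p(x)|$ is bounded.
Hence for small $U$ there are constants $C_0$ and $\phi_0<1$ such that,
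for all $q \in U$, we have $\|x\| \leq C_0|Z_q(x)|$ on $R$, and $Z_q(v)$
has phase at most $\phi_0$.
Put $C:=C_0/\cos(\pi\phi_0/2)$, and shrink $U$ so that
$|Z_{q_1}(x)-Z_{q_2}(x)| \leq \|x\|/(2C)$ for all $x$ and all
$q_1,q_2 \in U$.

Let $q_1 \in U$ be rational, let $F \in \fA$ be
$\sigma_{q_1}$-semi-stable with $v(F)=v$, and let $A \subset F$.
The $\sigma_{q_1}$-stable factors of $A$ have phases in $(0,\phi_0]$.
Their Mukai vectors lie in $R$, since a stable object $B$ has
$\chi(B,B) \leq 2$ by Serre duality.
Summing over these factors gives $\|v(A)\| \leq C|Z_{q_1}(A)|$, and so
\[
\|v(A)\| \leq 2C|Z_{q_2}(A)| \qquad \text{for all } q_2 \in U .
\]
If $q_2 \in W_{v(A)}$, then
$|Z_{q_2}(A)|=\frac{d(A)}{d(v)}|Z_{q_2}(v)| \leq |Z_{q_2}(v)|$, which is
bounded on $U$.
Therefore, as $q_1$, $F$ and $A$ vary, only finitely many of the closed
sets $W_{v(A)}$ meet $U$.
Replace $U$ by a connected neighborhood of $p$ which avoids those not
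containing $p$.
Since $\theta_{q_1}(A) \leq 0$, the intermediate value theorem now gives
\begin{equation}\label{eq:sign}
\theta_{q_2}(A) \geq 0 \text{ for some } q_2 \in U
\quad \Longrightarrow \quad \theta_p(A)=0 .
\end{equation}

For $(q_1,q_2)=(q,p)$, \eqref{eq:sign} shows that a
$\sigma_q$-semi-stable $F$ lies in $P(\phi)$.
For $(q_1,q_2)=(p,q)$, it shows that if $F \in P(\phi)$, then every
$A \subset F$ with $\theta_q(A) \geq 0$ is a subobject in $P(\phi)$.
These two statements prove the proposition.
\end{proof}

\section{Relation with twisted semi-stable sheaves.}

\subsection{A heart and an ample class on $X_1$.}

Let $\Psi$ be one of the functors $\Phi$ and $\Phi(\cdot)^\vee$, and
accordingly put $\kappa:=1$ or $\kappa:=-1$.
Let $\fC$ be the category of coherent $\alpha^\kappa$-twisted sheaves on
$X_1$. We set
\[
u:=\Psi(v), \qquad
Q(t):=\Psi(P(\phi+\kappa t)), \qquad
\vartheta:=\kappa\,\theta_p \circ \Psi^{-1}.
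\]
Duality reverses both morphisms and shifts, so in either case $Q$ is a
slicing of $\bD^{\alpha^\kappa}(X_1)$ in the sense of \cite{Br:stab}.
In particular, the extension closure $\fB:=Q((-1,0])$ of the $Q(t)$ with
$-1<t \leq 0$ is the heart of a bounded $t$-structure.
By \eqref{eq:points} and $(\fk_y[-1])^\vee=\fk_y[-1]$, every $\fk_y[-1]$
is stable of phase $0$ for $Q$.
By \eqref{eq:theta}, $\vartheta$ has the sign of $\sin \pi t$ on the
non-zero objects of $Q(t)$. Hence
\begin{equation}\label{eq:B}
\vartheta(E) \leq 0 \text{ for } E \in \fB,
\text{ with equality if and only if } E \in Q(0).
\end{equation}

Since $\langle \xi,w_1 \rangle=0$, we can write $\Phi(\xi)=(0,L,m)$ with
$L \in \NS(X_1)_\QQ$. Then \eqref{eq:xi} gives, for both choices of $\Psi$,
\begin{equation}\label{eq:L}
\vartheta(x)=(L,c_1(x))-\kappa m \rk x, \qquad
(L^2)=\langle \xi^2 \rangle>0 .
\end{equation}

\begin{lem}\label{lem:amplitude}
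\begin{enumerate}
\item[(1)]
If $E \in \fB$, then $H^i(E)=0$ for $i \ne 0,1$, and $H^0(E)$ is torsion
free.
\item[(2)]
If $E \in Q(0)$, then $\rk E \geq 0$, with equality if and only if $E[1]$
is a sheaf of finite length.
\end{enumerate}
\end{lem}

\begin{proof}
Both assertions pass to extensions, and they hold for $\fk_y[-1]$.
So let $E$ be stable of phase $t \in (-1,0]$ and not of the form
$\fk_y[-1]$.
\'Etale locally at $y$, represent $E$ by a complex of free modules whose
differentials vanish at $y$.
By Serre duality, its $i$-th term has rank
\[
\dim \Hom(E,\fk_y[-i])=\dim \Hom(\fk_y[-i-2],E).
\]
A non-zero morphism between non-isomorphic stable objects strictly
increases the phase. Thus the $i$-th term vanishes unless $-1-i<t<1-i$.
This leaves only $i=0,1$, which proves (1).
For $t=0$ it leaves only $i=0$, so $E$ is a locally free sheaf of positive
rank. This proves (2).
\end{proof}

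Lemma \ref{lem:tilt} therefore applies to $\fB$ and $\fC$.
Let $(\fT,\fF)$ be the resulting torsion pair of $\fC$.

\begin{cor}\label{cor:positive}
Every $T \in \fT$ satisfies $\vartheta(T) \geq 0$, with equality only if
$T$ has finite length. Moreover $L$ is ample.
\end{cor}

\begin{proof}
Apply \eqref{eq:B} to $T[-1]$. We get $\vartheta(T) \geq 0$, and in the
case of equality $T[-1]$ is an object of $Q(0)$ of rank $\leq 0$.
Then $T$ has finite length by Lemma \ref{lem:amplitude}\,(2).

The sheaves in $\fF$ are torsion free by Lemma \ref{lem:amplitude}\,(1),
so $\fT$ contains all torsion sheaves.
Taking for $T$ the restriction of a locally free twisted sheaf to a curve
$\Gamma$, we get $(L,\Gamma)>0$.
Since $(L^2)>0$, the Nakai-Moishezon criterion shows that $L$ is ample.
\end{proof}

\subsection{The Gieseker weight.}

Assume that $\rk u>0$. For $\gamma \in \NS(X_1)_\QQ$, we define
\begin{equation}\label{eq:delta}
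\delta_\gamma(r,c,a):=a-(\gamma,c)-br,
\end{equation}
where the constant $b \in \QQ$ is fixed by $\delta_\gamma(u)=0$.
The $\delta_\gamma$ are exactly the rational linear forms which take the
value $0$ on $u$ and the value $1$ on $\varrho_{X_1}$.

\begin{prop}\label{prop:Gieseker}
For objects with Mukai vector $u$, $\delta_\gamma$-semi-stability in
$Q(0)$ agrees with $\gamma$-twisted semi-stability of sheaves with respect
to $L$.
\end{prop}

\begin{proof}
Consider the weight $\Theta:=(\vartheta,\delta_\gamma)$ with values in
$\QQ^2$, ordered lexicographically.
It vanishes on $u$. By Corollary \ref{cor:positive} and
$\delta_\gamma(\varrho_{X_1})=1$, it is positive on the non-zero objects
of $\fT$.
By Lemma \ref{lem:tilt}, $\Theta$-semi-stability in $\fB$ agrees with
$\Theta$-semi-stability in $\fC$.

By \eqref{eq:B}, an object of $\fB$ with Mukai vector $u$ lies in $Q(0)$,
together with all its subobjects and quotients.
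So the first notion is $\delta_\gamma$-semi-stability in $Q(0)$.

By Riemann-Roch and \eqref{eq:L}, the left side of \eqref{eq:Gieseker}
equals $(\rk G)\bigl(n\vartheta(E')+\delta_\gamma(E')\bigr)$.
Indeed, as linear forms in $v(E')$, the two expressions differ by a
multiple of the rank, and both vanish on $u$.
So the second notion is $\gamma$-twisted semi-stability.
\end{proof}

\subsection{The isomorphism of moduli stacks.}

By Lemma \ref{lem:walls}, a general point of $U$ is not on $W_{w_1}$
unless $v \in \QQ w_1$.
Thus Theorem \ref{thm:main} follows from the next statement, with $H_1$ a
positive integral multiple of $L$.

\begin{thm}\label{thm:isom}
Assume that $d_\beta(v)>0$ and that conditions (1), (2) of
Theorem \ref{thm:main} hold. Let $q \in U$ be rational.
\begin{enumerate}
\item[(a)]
Suppose that $q \notin W_{w_1}$. Take $\Psi=\Phi$ if $\theta_q(w_1)<0$,
and $\Psi=\Phi(\cdot)^\vee$ if $\theta_q(w_1)>0$.
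Then $\Psi$ induces an isomorphism
$\cM_q(v) \cong \cM_L^\gamma(\Psi(v))^{ss}$ for some $\gamma$.
Under condition (3), it does so for every $\gamma$.
\item[(b)]
If $v \notin \QQ w_1$ and no wall for $v$ passes through $p$, then this
isomorphism holds for every $q$, every $\gamma$ and both choices of $\Psi$.
\item[(c)]
If $v \in \QQ w_1$, then $\Phi[1]$ induces an isomorphism of $\cM_q(v)$
with the stack of $0$-dimensional sheaves with Mukai vector $-\Phi(v)$.
\end{enumerate}
These isomorphisms preserve $S$-equivalence. Hence the moduli scheme of
the sheaves is a coarse moduli scheme for $\cM_q(v)$.
\end{thm}

\begin{proof}
We first compare objects. Put $\delta:=\kappa\,\theta_q \circ \Psi^{-1}$.
For $v(F)=v$, Proposition \ref{prop:King} shows that
$\sigma_q$-semi-stability of $F$ corresponds to $\delta$-semi-stability of
$\Psi(F)$ in $Q(0)$, and that the Jordan-H\"older factors correspond.
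(If $\kappa=-1$, the subobjects of $\Psi(F)$ are the $\Psi(F/A)$, and
$\delta(\Psi(F/A))=\theta_q(A)$.)

Suppose that $\rk u \leq 0$, and apply Lemma \ref{lem:amplitude}\,(2).
If $v \in \QQ w_1$, the objects of $Q(0)$ with Mukai vector $u$ are the
$T[-1]$ with $T$ of finite length and $v(T)=-u$.
Their subobjects are of the same form, and $\delta$ vanishes on them.
This gives (c).
If $v \notin \QQ w_1$, then $Q(0)$ has no object with Mukai vector $u$.
There is no sheaf with Mukai vector $u$ either: it would have rank $0$ and
$L$-degree $0$, so that $u \in \QQ\varrho_{X_1}$.
Thus both stacks are empty.

Suppose that $\rk u>0$.
In (a), we have $\delta(u)=0$ and
$\delta(\varrho_{X_1})=-\kappa\,\theta_q(w_1)>0$.
So $\delta$ is a positive multiple of some $\delta_\gamma$, and
Proposition \ref{prop:Gieseker} applies.
Under (3), Lemma \ref{lem:walls} shows that the subobjects to be tested in
$Q(0)$ have Mukai vectors in $\QQ u+\QQ\varrho_{X_1}$.
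All the $\delta_\gamma$ coincide on this plane, so $\gamma$ is arbitrary.
In (b), these Mukai vectors lie in $\QQ u$, where $\delta$ and all the
$\delta_\gamma$ vanish, and Proposition \ref{prop:Gieseker} applies again.

Finally we pass to families over an arbitrary $\fk$.
The choice of $U$ depends only on numerical data, so one $U$ serves for
all algebraically closed extensions of $\fk$.
The classes $L$ and $\gamma$ are defined over $\fk$, because $\Psi$ and the
classes representing $\theta_p$ and $\theta_q$ are.
For a $\fk$-scheme $S$, the relative Fourier-Mukai transform and the
derived dual are invertible operations on perfect complexes, and they
commute with base change.
A perfect complex on $X_1 \times S$ is an $S$-flat sheaf if and only if its
geometric fibers are sheaves (cf.\ \cite[Lem.~4.3]{Br:FM}; the assertion is
\'etale local).
Both stacks are defined by conditions on geometric fibers, and we have
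just matched these conditions. Hence the stacks are isomorphic.
Since Jordan-H\"older factors correspond, so do the $S$-equivalence
classes.
\end{proof}

\end{document}
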